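\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Synchronization of Sparse Networks with Noise and Time Delays: The Exact Limit for a Given Number of Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well a sparse network can be synchronized when its nodes are driven by noise of intensity $D$ and respond with a uniform delay $\tau$. The known lower limit of the width, $3.06D\tau$, is reached only by all-to-all coupling. We prove that a large network of mean degree at most $d$, with $d\geq6$, has width at least $F(d)D\tau$, whatever its topology and symmetric link weights. The function $F$ is explicit, with $F(6)\approx3.62$ and $F(d)\approx3.06+2.56/d$ for large $d$. For every integer $d\geq6$, random regular graphs with tuned equal couplings attain the bound, and all optimal networks share their local structure. The method also yields the minimum average resistance of large unweighted graphs for every integer mean degree $d\geq4$.
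\end{abstract}

\maketitle

\noindent
Many distributed systems stay coordinated by letting each unit compare its state with those of a few neighbors and correct the difference \cite{Arenas,Saber}. The units may be processors, sensors, or vehicles. Noise drives them apart, and their corrections arrive late. Weak coupling then fails to remove the noise, while strong coupling overshoots. Links are also costly, so that a unit can usually keep only a bounded number of neighbors as the system grows.

Hunt, Korniss, and Szymanski \cite{Hunt2010} found that noise and delay together impose a minimum width on the synchronization landscape, about $3.1D\tau$. They left open the design of optimal networks under topological and cost constraints. Later work treated the constant analytically \cite{Hod,Hunt2012}, and Ghaedsharaf {\em et al.} \cite{Ghaed} proved that only the uniformly weighted complete graph attains it. For sparse networks there are algorithms that add, remove, or reweight links \cite{Ghaed}, and optimization results for ring-like architectures \cite{Ballotta}. To our knowledge, the optimum over all networks with a given mean degree has not been found, even without delay. There, random regular graphs are known to be nearly optimal at large degree \cite{Yazicioglu}, but irregular graphs outperform them at mean degree $3$ \cite{Johnson}. Irregular graphs can also exceed the regular-graph bound on the Laplacian eigenratio \cite{Ma}. In this Letter, we solve the delayed problem for every integer mean degree $d\geq6$, optimizing over the topology and all link weights at once.

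We use the model of Ref.~\cite{Hunt2010},
\begin{equation}
\partial_t h_i(t)=-\sum_{j=1}^N C_{ij}[h_i(t-\tau)-h_j(t-\tau)]+\eta_i(t)\;,
\end{equation}
with $C_{ij}=C_{ji}\geq0$, $C_{ii}=0$, and $\langle\eta_i(t)\eta_j(t')\rangle=2D\delta_{ij}\delta(t-t')$. Write $a_{ij}=\tau C_{ij}$ and $M=(a_{ij})$. Node $i$ has strength $s_i=\sum_ja_{ij}$ and degree $k_i$, the number of its nonzero couplings. The mean degree is $\bar k$, and the scaled Laplacian is $L={\rm diag}(s_i)-M$.

The width $\langle w^2\rangle$ is the mean square deviation of the $h_i$ from their network average. It stays bounded if and only if the network is connected and all eigenvalues $x_l$ of $L$ are below $\pi/2$ \cite{Saber,Hunt2010}. We consider only such networks, so $0<s_i<\pi/2$. Their steady-state width is known exactly \cite{Kuchler,Hunt2012,Ghaed}:
\begin{equation}
\Omega\equiv\frac{\langle w^2(\infty)\rangle}{D\tau}=\frac1N\sum_{x_l>0}f(x_l)\;,\qquad f(x)=\frac{1+\sin x}{x\cos x}\;.
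\end{equation}
The unconstrained limit is $f^*=f(x^*)\approx3.064$, where $x^*=\cos x^*$.

To state the result, average $f$ over the Kesten--McKay density \cite{McKay},
\begin{equation}
V_d(s)=\int_{-2\sqrt{d-1}}^{2\sqrt{d-1}}f\Big(s-\frac{sy}{d}\Big)\frac{d\sqrt{4(d-1)-y^2}}{2\pi(d^2-y^2)}\,dy\;,
\label{V}
\end{equation}
and let $F(d)=V_d(\sigma)$ be the minimum of $V_d$ on $0<s\leq\pi/4$. {\em For every real $d\geq6$, there are positive constants $\bar\nu$ and $K$, depending only on $d$, such that every network obeys}
\begin{equation}
\Omega\geq F(d)+\bar\nu\,(d-\bar k)-K/\sqrt N\;.
\label{main}
\end{equation}
{\em For integer $d\geq6$, the infimum of $\Omega$ over networks with $\bar k\leq d$ tends to $F(d)$ as $N\to\infty$ with $Nd$ even.}

The second statement follows from the first. The adjacency spectrum of a random $d$-regular graph converges to the density in Eq.~(\ref{V}) \cite{McKay}. With probability tending to one, its nontrivial eigenvalues have modulus at most $2\sqrt{d-1}+o(1)$ \cite{Friedman}. With $C_{ij}=\sigma/(d\tau)$ on all links, the nonzero $x_l$ therefore stay in a compact subset of $(0,\pi/2)$, and $\Omega\to F(d)$.

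We prove Eq.~(\ref{main}) by comparing the network with its covering tree, and then reducing the problem on the tree to a single node. All decimal constants below are values of, or bounds on, the displayed elementary expressions. No simulation is involved.

The partial fraction expansion of $xf(x)=\tan(\pi/4+x/2)$ gives, for $0<x<\pi/2$,
\begin{equation}
f(x)=\sum_p\frac{c_p}{|p-x|}\;.
\label{poles}
\end{equation}
The poles are $p=0$, with $c_0=1$, and $p=\pi/2+2\pi j$ for all integers $j$, with $c_p=2/|p|$. In particular, $f$ and $V_d$ are strictly convex. We write $c=c_{\pi/2}=4/\pi$ and $n=d-2\geq4$.

Fix a pole and put $\ell=|p-s|$. The Stieltjes transform of the Kesten--McKay law shows that this pole contributes $c_p(1+\varphi)/\ell$ to $V_d(s)$, where $\varphi$ is the root in $(0,1/n]$ of
\begin{equation}
\frac{\varphi(d+\varphi)}{(1+\varphi)^2}=\frac{s^2}{\ell^2}\;.
\label{phi}
\end{equation}
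For $p=0$, $\varphi=1/n$. For each pole define
\begin{equation}
\Lambda=\frac{s(1+\varphi)^3}{\ell^3(d-n\varphi)}\;,\qquad
\nu=\frac{\varphi(1+\varphi)}{\ell(d-n\varphi)}\;,\qquad
b=\frac{1-\varphi}{1+\varphi}\;.
\label{params}
\end{equation}
By Eq.~(\ref{phi}), these satisfy
\begin{equation}
\Lambda s=\nu(d+\varphi)\;,\qquad b\Lambda s=\varphi(1/\ell-\nu)\;.
\label{ident}
\end{equation}
The derivative of $\varphi$ with respect to $s^2/\ell^2$ is $\Lambda\ell^3/s$, which increases with $\varphi$. Hence $\varphi$ is convex in $s^2/\ell^2$, and $n\varphi\leq s^2/\ell^2$. The constant in Eq.~(\ref{main}) will be $\bar\nu=\sum_pc_p\nu_p$, evaluated at $s=\sigma$.

We first locate $\sigma$. In this paragraph and the next, $\ell$, $\varphi$, and $\Lambda$ refer to $p=\pi/2$. With $u(s)=s^{-2}-c\ell^{-2}$, differentiation gives
\begin{equation}
V_d'(s)=-u(s)-\frac1{ns^2}+\frac{c\varphi}{\ell^2}+\frac{4\Lambda}{\ell}+\delta\;,\qquad|\delta|<0.022\;.
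\label{Vprime}
\end{equation}
Here $\delta$ collects the poles other than $0$ and $\pi/2$. By Eq.~(\ref{V}), each contributes with the sign of $p$, and with modulus at most $c_p$ divided by its squared distance from $[0,\pi/2]$. The sum of these bounds for either sign is below $0.022$. At $s=0.66$ we have $n\varphi\leq0.526$ and $n\Lambda\ell^3/s\leq(n+1.8)/(n+1.474)<1.06$. Thus $V_d'(0.66)\leq-0.738+2.58/n<0$, and $\sigma>0.66$.

For $s\geq0.66$, the right side of Eq.~(\ref{phi}) exceeds $0.52$, while the left side is below $0.51$ at $\varphi=0.4/n$. Hence $n\varphi\geq0.4$ and $n\Lambda\ell^3/s\geq(n+1.2)/(n+1.6)>0.92$. Put $\xi=\max\{\sigma-0.675,0\}$. If $\sigma\geq0.675$, then at $s=\sigma$ we have
\[
4/\ell\geq4.465\;,\qquad s^{-2}-cn\varphi\ell^{-2}\leq1.561\;,\qquad1/n\leq1.158\Lambda\;.
\]
Since $V_d'(\sigma)\leq0$ and $u'\leq-9.3$, Eq.~(\ref{Vprime}) gives $2.657\Lambda\leq0.631-9.3\xi$. If $\sigma<0.675$, we use instead that $\Lambda$ increases with $s$ and decreases with $d$, and is below $0.236$ at $s=0.675$, $d=6$. In both cases
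\begin{equation}
\Lambda\leq0.24-3.5\xi\qquad{\rm at}\ s=\sigma\;.
\label{Lam}
\end{equation}
Thus $\sigma<0.744$ and $V_d'(\sigma)=0$. Equations~(\ref{params}) and (\ref{ident}) also give $\varphi(1+\varphi)\leq\Lambda\sigma\ell\leq\pi^2\Lambda/16$, whence $\varphi\leq0.131-1.5\xi$ and $(1+\varphi)/\ell\leq1.263$. Introduce
\[
\theta=c^{1/4}\approx1.06225\;,\qquad s_c=\frac{\pi}{2(1+\theta)}\approx0.76169\;.
\]
The two consequences that we need are
\begin{align}
\Delta&\equiv s_c-\sigma\geq0.018+0.28\Lambda\;,\label{Delta}\\
Z&\equiv\frac{(d+\varphi)\Lambda}{\sigma}\leq\frac{(1+\varphi)^3}{\ell^3(1-\varphi)}\leq2.32\;.\label{Z}
\end{align}
From now on, $\ell,\varphi,\Lambda,\nu,b$ denote their values at $s=\sigma$ for the pole under discussion.

We now turn to an arbitrary network. By Eq.~(\ref{poles}), its width is a sum of resolvent traces. Loops of odd length lower the traces belonging to positive poles, so loops cannot simply be discarded. We will offset them against the other poles. Opposite ends of the spectrum have been paired in a similar spirit in eigenratio bounds \cite{Srivastava,Ma}.

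We may assume $N$ large, since small $N$ is covered by enlarging $K$. Let $\epsilon=N^{-1/2}\leq0.1$, and define
\begin{equation}
E_0(s)=s+\epsilon\;,\qquad E_{\pi/2}(s)=\max\{\pi/2-s,\ \theta(s+\epsilon)\}\;,
\end{equation}
with $E_p(s)=|p-s|$ for the other poles. Let $G_{p,i}$ be the $i$th diagonal entry of $[{\rm diag}\,E_p(s_j)\pm M]^{-1}$, with the plus sign for $p>0$ and the minus sign otherwise. For $p=0$ we use $\sum_{x_l>0}1/x_l\geq\sum_iG_{0,i}-1/\epsilon$. For all other poles together, removing the zero mode from the traces subtracts $\sum_{p\neq0}2/p^2=1$.

For $p=\pi/2$, we must compare $G_{\pi/2,i}$ with the true resolvent of $P=\pi/2-L$, whose diagonal we have raised. Put $E=E_{\pi/2}(s_i)$ and $\hat E=\pi/2-s_i\leq E$. The Schur complement formula gives $(P^{-1})_{ii}=1/(\hat E-\hat\Sigma)$ and $G_{\pi/2,i}=1/(E-\Sigma)$. Here $\hat\Sigma\geq\Sigma\geq0$, because raising the diagonal of a positive definite matrix lowers its inverse. Since $P\leq\pi/2$, we also have $\hat\Sigma\geq(2/\pi)\sum_ja_{ij}^2\geq2s_i^2/(\pi k_i)$. Comparing the two geometric series term by term yields
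\begin{equation}
(P^{-1})_{ii}-\frac1{\hat E}\geq G_{\pi/2,i}-\frac1E+\frac{2s_i^2}{\pi k_i}U\;,\qquad U=\frac1{\hat E^2}-\frac1{E^2}\;.
\label{clip}
\end{equation}

Since $E_p(s)>s$, each $G_{p,i}$ is an absolutely convergent sum over closed walks from $i$. A walk of $m$ steps carries the product of its $m$ couplings and of $m+1$ factors $1/E_p$. For $p>0$ it also carries the sign $(-1)^m$. Every closed walk contributes a nonnegative amount to $\sum_pc_pG_{p,i}$, as we now check for odd $m$. Such a walk has $m+1\geq4$, and $E_{\pi/2}\geq\theta E_0$ with $\theta^4=c$. Its term at $p=0$ therefore covers its term at $p=\pi/2$. Each remaining positive pole $p$ is covered by the negative pole $\pi-p$, since $c_{\pi-p}>c_p$ and $E_{\pi-p}\leq E_p$ for $s<\pi/2$.

We keep only the walks that reduce to a point when immediate reversals are erased. These have even length. Their sum $g_{p,i}$ is the diagonal Green function on the universal covering tree, and we have shown that
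\begin{equation}
\sum_pc_pG_{p,i}\geq\sum_pc_p\,g_{p,i}\;.
\label{cover}
\end{equation}

Next, we constrain these Green functions. Fix $p$ and drop its index. Let $g_{j\to i}$ be the Green function at $j$ after cutting the branch toward its neighbor $i$. On a tree,
\[
\frac1{g_i}=E(s_i)-\sum_ja_{ij}^2g_{j\to i}\;,\qquad\frac1{g_{i\to j}}=\frac1{g_i}+a_{ij}^2g_{j\to i}\;.
\]
For $\phi_{ij}=a_{ij}^2g_ig_{j\to i}>0$, this gives $\phi_{ij}(1+\phi_{ji})=a_{ij}^2g_ig_j$. Hence $\phi_{ij}=\phi_{ji}$, and we recover Aomoto's relations \cite{Aomoto},
\begin{equation}
\phi_{ij}(1+\phi_{ij})=a_{ij}^2g_ig_j\;,\qquad E(s_i)g_i=1+\Phi_i\;,
\label{aomoto}
\end{equation}
where $\Phi_i=\sum_j\phi_{ij}$. Take the logarithm of the first relation, weight it by $a_{ij}$, and sum over ordered pairs of neighbors:
\[
2\sum_is_i\ln g_i=\sum_{i,j}a_{ij}\Big[\ln\frac{\phi_{ij}}{a_{ij}}+\ln\frac{1+\phi_{ij}}{a_{ij}}\Big]\;.
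\]
Jensen's inequality at each node, with weights $a_{ij}/s_i$, now gives
\begin{equation}
\sum_is_i\ln R_i\geq0\;,\qquad R_i=\frac{\Phi_i(k_i+\Phi_i)}{s_i^2g_i^2}\;.
\label{entropy}
\end{equation}
This use of concavity is in the spirit of the entropy proofs of Moore-type bounds for irregular graphs \cite{AHL}. Equation~(\ref{entropy}) is the only relation between different nodes that we will need.

Consider then one node and one pole, and omit both indices. On $0<s<\pi/2$ we have $E\leq3\ell$. Together with $\varphi\leq1/4$ and $d-n\varphi\geq5$, this gives $\nu E\leq3\varphi/4$. Consequently,
\begin{equation}
\zeta\equiv\frac{\nu E}{1-\nu E}\leq\varphi\;,\qquad b(1+\zeta)^2\leq1\;,\qquad b\geq0.6\;.
\label{zeta}
\end{equation}
Introduce the positive variables
\[
z=\frac{\nu(k+\Phi)}{\Lambda s}\;,\qquad y=\frac{\Phi(1/E-\nu)}{b\Lambda s}\;,
\]
so that $g-1/E+\nu k=\Lambda s(z+by)$. The weighted arithmetic-geometric mean inequality gives $2\ln[(1+\Phi)/(1+\varphi)]\geq(1-b)\ln(\Phi/\varphi)$. Combining it with Eqs.~(\ref{phi}) and (\ref{ident}) at $\sigma$, we obtain $\ln z+b\ln y\geq\ln R+J(s)$, where
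\begin{equation}
J(s)=(1-b)\ln\frac s\sigma-(2+b)\ln\frac E\ell+b\ln\frac{1-\nu E}{1-\nu\ell}\;.
\end{equation}
Since $z\geq1+\ln z$ and $y\geq1+\ln y$,
\begin{equation}
g-1/E+\nu k\geq\Lambda s\,[1+b+J(s)+\ln R]\;.
\label{node}
\end{equation}

For $p=\pi/2$, the last term of Eq.~(\ref{clip}) improves this bound. That term is at least $\Lambda sr/z$, with $r=2U/(\pi Z)$, and
\[
z+r/z\geq1+\ln z+\ln(1+r)\;.
\]
For $z\leq1$ this is immediate. For $z\geq1$, add the inequalities $\ln[(1+r)/z]\leq(1+r)/z-1$ and $2\ln z\leq z-1/z$. If $s=s_c(1+t)$ with $t\geq0$, then Eq.~(\ref{Z}) gives
\begin{align*}
r&\geq0.41\,[(1-t/\theta)^{-2}-(1+t)^{-2}]\\
&\geq1.59t-0.14t^2+1.36t^3\geq\tfrac32t+\tfrac38t^2\geq(1+t)^{3/2}-1\;.
\end{align*}
Including this term thus adds at least $\frac32\ln_+(s/s_c)$ to the bracket in Eq.~(\ref{node}), where $\ln_+=\max\{\ln,0\}$.

Now sum over nodes and poles, using Eqs.~(\ref{clip}) and (\ref{cover}). The terms containing $\ln R$ can be dropped by Eq.~(\ref{entropy}), which leaves
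\begin{equation}
\Omega+\bar\nu\bar k\geq\frac1N\sum_iH_\epsilon(s_i)-\frac1{\sqrt N}-\frac1N\;,
\label{reduced}
\end{equation}
with
\begin{align}
H_\epsilon(s)={}&\frac1{s+\epsilon}-\frac1s+f(s)+\sum_pc_p\Lambda_ps\,[1+b_p+J_p(s)]\nonumber\\
&+\tfrac32c\Lambda_{\pi/2}\,s\ln_+(s/s_c)\;.
\end{align}
The series converges uniformly with its piecewise derivatives, since $c_p\Lambda_p=O(p^{-4})$. The topology has disappeared, and only a function of one variable remains.

We claim that $H\equiv H_0$ has its unique minimum at $\sigma$. For $s$ near $\sigma$, apply Eq.~(\ref{node}) with $k=d$ and with $\Phi$ solving Eq.~(\ref{phi}) at $s$, so that $R=1$. This shows that $H(s)\leq V_d(s)+\bar\nu d$, with equality at $\sigma$. Therefore
\begin{equation}
H(\sigma)=F(d)+\bar\nu d\;,\qquad H'(\sigma)=0\;.
\end{equation}
To control the curvature, we use
\begin{equation}
(sJ)''=-\frac{1+b+b(1+\zeta)^2}{s}
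\label{curv1}
\end{equation}
where $E$ is proportional to $s$, and
\begin{equation}
(sJ)''=\frac{1-b}s\pm\frac{2(2+b+b\zeta)}E+\frac{s(2+b-b\zeta^2)}{E^2}
\label{curv2}
\end{equation}
where $E=|p-s|$ with $p\neq0$. The sign is that of $p$.

Every pole other than $0$ and $\pi/2$ contributes a convex function $c_p[1/E+\Lambda s(1+b+J)]$ to $H$. For $p>0$ this is clear from Eq.~(\ref{curv2}). For $p<0$ it follows from $(sJ)''\geq-6/E$, $\Lambda<1/(3\ell^3)$, and $E^2<\ell^3$.

For $p=0$, we have $\Lambda=(n+1)^2/(n^3\sigma^2)$, $b=(n-1)/(n+1)$, and $\nu s=s/(n^2\sigma)<0.149$. Equation~(\ref{curv1}) then gives
\[
-\Lambda s(sJ)''\leq\frac{(n+1)^2+2.39(n^2-1)}{n^3\sigma^2}<2.19\;.
\]
It follows that $H''$ is at least
\[
q(s)=\frac2{s^3}+\frac{2c}{(\pi/2-s)^3}-\frac{2.19}s
\]
plus the contribution of the terms proportional to $\Lambda_{\pi/2}$. Since $q''>3$, $q(0.74)>6.416$, and $|q'(0.74)|<0.03$, we have $q>6.4$ on $(0,\pi/2)$.

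Finally, take $p=\pi/2$. For $s<s_c$, Eq.~(\ref{curv2}) is positive, so $H$ is strictly convex there. On $[\sigma,s_c)$ we have $0.66<s<E<0.911$, and hence $(sJ)''\geq5.6/E+2.5s/E^2>8.1$. For $s>s_c$, Eqs.~(\ref{zeta}) and (\ref{curv1}) give $[sJ+\frac32s\ln(s/s_c)]''\geq-3/(2s_c)$. Thus
\begin{align*}
H''&\geq A_1\equiv6.4+10\Lambda&&{\rm on}\ [\sigma,s_c)\;,\\
H''&\geq A_2\equiv6.4-2.6\Lambda&&{\rm on}\ (s_c,\pi/2)\;.
\end{align*}
At $s_c$, the slope of $H$ drops by
\[
B=c\Lambda\,[(2+b+b\zeta)(1+1/\theta)-\tfrac32]\leq5.51\Lambda\;.
\]
For $t>0$, integrating twice gives
\begin{align}
H(s_c+t)-H(\sigma)&\geq\tfrac12A_1\Delta^2+(A_1\Delta-B)t+\tfrac12A_2t^2\nonumber\\
&\geq[(A_1+\sqrt{A_1A_2})\Delta-B]\,t\;.
\end{align}
Because $\Lambda\leq0.24$, we have $\sqrt{A_1A_2}\geq6.4+3\Lambda$. By Eq.~(\ref{Delta}), the last bracket is at least
\[
(12.8+13\Lambda)(0.018+0.28\Lambda)-5.51\Lambda=0.2304-1.692\Lambda+3.64\Lambda^2\;.
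\]
This quadratic has negative discriminant and is therefore positive, which proves the claim.

It remains to restore $\epsilon$. The difference $H_\epsilon-1/(s+\epsilon)$ is uniformly bounded below. Hence there is an $s_1>0$ such that $H_\epsilon(s)>H(\sigma)+1$ whenever $s,\epsilon<s_1$. For $s\geq s_1$, we have $H_\epsilon\geq H-O(\epsilon)$, since $|\partial_\epsilon(sJ_p)|\leq3$ for the two poles that depend on $\epsilon$. Thus $H_\epsilon\geq F(d)+\bar\nu d-O(\epsilon)$ everywhere. Inserting this into Eq.~(\ref{reduced}) completes the proof of Eq.~(\ref{main}).

The result gives the exact trade-off between the number of links and the quality of synchronization. Evaluating Eqs.~(\ref{poles}) and (\ref{phi}) yields
\[
\begin{array}{c|ccccc}
d&6&8&10&20&\infty\\ \hline
F(d)&3.62&3.45&3.36&3.20&3.06\\
\sigma&0.67&0.68&0.69&0.71&0.74
\end{array}
\]
In Eq.~(\ref{V}), $y/d$ is symmetrically distributed, with variance $1/d$ and fourth moment $O(d^{-2})$. Since $f''(x^*)=f^{*2}$,
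\begin{equation}
F(d)=f^*+\frac{(x^*f^*)^2}{2d}+O(d^{-2})\;.
\end{equation}
The limit of Ref.~\cite{Hunt2010} is therefore the $d\to\infty$ endpoint of Eq.~(\ref{main}). With six neighbors per node, the best possible width is $18\%$ above it.

The proof also identifies the optimal networks. Suppose that $d\geq6$ is an integer, $\bar k\leq d$, and $\Omega\to F(d)$ as $N\to\infty$. Every nonnegative term discarded above must then vanish on average. Since $H$ has a unique minimum and diverges at both ends, $s_i\to\sigma$ at all but $o(N)$ nodes. The same holds for $y\to1$ and $z\to1$ at $p=0$, which forces $k_i=d$. Near equality in Jensen's inequality makes both $\phi_{ij}$ and $1+\phi_{ij}$ asymptotically proportional to $a_{ij}$ at such nodes, so $a_{ij}\to\sigma/d$. Only $o(N)$ links touch the exceptional nodes, because $\bar k\leq d$. Finally, since $\sigma<s_c$, a loop of fixed length through nonexceptional nodes leaves a gap bounded away from zero in Eq.~(\ref{cover}). Thus, around all but $o(N)$ nodes, an optimal network looks like the $d$-regular tree with couplings $\sigma/(d\tau)$.

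Equation~(\ref{aomoto}) also settles the corresponding problem at {\em zero delay}. Consider a connected graph with unit couplings and Laplacian eigenvalues $\lambda_l$. We show that if $\bar k\leq d$ for some real $d\geq4$, then
\begin{equation}
\frac{\langle w^2(\infty)\rangle}D=\frac1N\sum_{\lambda_l>0}\frac1{\lambda_l}\geq\gamma-\frac4{d\sqrt N}\;,\qquad\gamma=\frac{d-1}{d(d-2)}\;.
\label{zero}
\end{equation}
Asymptotically, the left side is half the average resistance between two nodes. Johnson and Walters \cite{Johnson} proved the asymptotic lower bound $1/(d-1)$ for it. They also showed that regular graphs achieve $\gamma$ for integer $d\geq3$, and that $\gamma$ can be beaten at $d=3$. Equation~(\ref{zero}) is therefore sharp for every integer $d\geq4$, and this range of integers cannot be extended.

To prove it, take $a_{ij}=1$ on all links and $E=k_i+\epsilon$, now with arbitrary $\epsilon>0$. All walks have positive weight, so $\sum_{\lambda_l>0}1/\lambda_l\geq\sum_ig_i-1/\epsilon$. Put $n=d-2\geq2$ and $\kappa=(2+3/n+2/n^2)/d\leq4/d$. Equation~(\ref{aomoto}) reads $1=\epsilon g_i+\sum_j(g_i-\phi_{ij})$. Multiplying by $\kappa-g_i$ and summing gives
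\begin{equation}
\sum_i(\kappa-g_i)\leq\frac{\epsilon N\kappa^2}4+\sum_{\rm links}T\;,
\label{links}
\end{equation}
where, with $m=(g_i+g_j)/2$ and $\phi=\phi_{ij}$,
\[
T=2\kappa m-4m^2+2\phi(1+\phi)-2(\kappa-m)\phi\;.
\]
At fixed $m$, $T$ is convex in $\phi$, so it suffices to examine the endpoints $\phi=0$ and $\phi(1+\phi)=m^2$. At the first, $T\leq\kappa^2/4$. At the second, $v=m-\phi$ lies in $(0,1/2)$, and $T=2[\kappa v-v^2-v^3/(1-2v)]$. This function is concave and stationary at $v=1/d$, where it equals $T^*=2(\kappa-\gamma)/d$. Since $\kappa-\gamma\geq\kappa/2$, we have $T^*\geq\kappa/d\geq\kappa^2/4$. Hence $T\leq T^*$ on each of the at most $dN/2$ links. Equation~(\ref{links}) gives $N^{-1}\sum_ig_i\geq\gamma-\epsilon\kappa^2/4$, and the choice $\epsilon=2/(\kappa\sqrt N)$ yields Eq.~(\ref{zero}).

In summary, we have found the minimum width of a large, noisy network with uniform delay for every integer mean degree $d\geq6$, together with the local structure of all networks that attain it. At these degrees, hubs, unequal weights, and short loops bring no asymptotic gain. For noninteger $d$, Eq.~(\ref{main}) is a lower bound that we do not claim to be attained. Below $d=6$ the delayed problem remains open. There, Eq.~(\ref{main}) at $d=6$, where $\bar\nu\approx0.125$, and random regular graphs confine the optimal $\Omega$ to $[3.74,3.79]$ for mean degree $5$ and to $[3.86,4.10]$ for mean degree $4$. The symmetry of the couplings is essential. If all nodes follow one leader through directed links of strength $x^*/\tau$, every deviation from the average relaxes with coefficient $x^*/\tau$, and $N-1$ links already give the unconstrained limit. Whether heterogeneous delays admit a similarly exact limit is a natural next question.

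\end{document}
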